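\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\step}[2]{\medskip\noindent{\bf Step #1} --- #2\\}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Higher-order terms in the border-collision normal form:
a sharp criterion for the persistence of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chaos in the border-collision normal form may or may not survive when the neglected nonlinear terms are restored.
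To a trapping region of the normal form, in any dimension and with non-singular pieces, we attach a number $\lambda_*$ that depends only on the piecewise-linear map.
If $\lambda_*>0$, then just beyond the bifurcation every orbit in the region has a positive Lyapunov exponent, whatever the higher-order terms.
If $\lambda_*\le 0$, then suitable time-dependent higher-order terms create stable periodic solutions.
For almost every invertible normal form that does not expand areas, time-independent terms suffice for this, so chaos persists if and only if $\lambda_*>0$.
The proof uses a closing lemma for pseudo-orbits of piecewise-linear homeomorphisms.
\end{abstract}

\section{Introduction}

Power converters, relay controllers, and machines with dry friction all switch between different modes of evolution.
When a steady oscillation of such a device reaches a switching threshold, it can be replaced abruptly by chaos.
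A designer who wishes to exploit this chaos needs to know that it is not interrupted by windows of periodic motion.

The transition is a border-collision bifurcation.
It is usually studied through the border-collision normal form (BCNF), the piecewise-linear map that remains after nonlinear terms are discarded \cite{NuYo92,Si16}.
The BCNF is chaotic over open sets of parameters \cite{BaYo98}.
Following Misiurewicz \cite{Mi80}, this has been proved in many regions by constructing a trapping region and an invariant expanding cone \cite{Si20,GlSi21,GhMc23}.

Whether the original system is also chaotic is a separate question.
Simpson and Glendinning \cite{SiGl24} answered it positively for a class of orientation-preserving planar maps.
They assume that one piece has complex eigenvalues, that the backward orbit of the origin stays below the horizontal axis, that orbits cross the switching line within bounded times, and that the resulting matrix products share an expanding cone.
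They obtain a positive Lyapunov exponent at almost every point.
Ghosh and Simpson \cite{GhSi24} proved persistence in any dimension for an explicit parameter region in which each piece has one unstable eigenvalue and all other eigenvalues are small.
These conditions are sufficient only, and Simpson \cite{Si20} has asked whether cone conditions admit a converse.

In this paper we find the smallest Lyapunov exponent that higher-order terms can produce near the bifurcation, when these terms may depend on time (Theorem~\ref{th:main}).
This gives a persistence criterion that holds in every dimension, does not require invertibility, and contains the theorem of \cite{SiGl24}.
We then show that the criterion is necessary even for time-independent terms, for almost every invertible BCNF that does not expand areas (Theorem~\ref{th:converse} and Corollary~\ref{co:iff}).
For almost every BCNF the criterion also yields sensitive dependence and positive entropy (Theorem~\ref{th:entropy}).

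Several ideas come from smooth dynamics.
The link between sinks and the failure of domination or volume expansion is due to Ma\~n\'e \cite{Ma82} and Bonatti, D\'iaz and Pujals \cite{BoDi03}.
Our formula for $\lambda_*$, and the doubling argument that proves its sharpness, are modelled on work of Bochi and Morris \cite{BoMo15} on unconstrained matrix products.
Our closing lemma follows the scheme of Pugh \cite{Pu67}, Hayashi \cite{Ha97}, and Bonatti and Crovisier \cite{BoCr04}.
Their theorems concern diffeomorphisms and give no control over the side of a switching manifold on which an orbit falls, so we give a full proof.

Section~\ref{sec:bcnf} relates nonlinear maps to perturbations of the BCNF, and section~\ref{sec:main} states the results.
Section~\ref{sec:chains} treats itineraries of perturbed orbits, and section~\ref{sec:proof} proves Theorems~\ref{th:main} and~\ref{th:entropy}.
The closing lemma is obtained in section~\ref{sec:closing} and used in section~\ref{sec:converse} to prove Theorem~\ref{th:converse}.
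Section~\ref{sec:application} returns to the setting of \cite{SiGl24}, and section~\ref{sec:conc} describes what remains open.

\section{Border-collision bifurcations and perturbations of the normal form}
\label{sec:bcnf}

Let $d\ge1$.
Let $\Sigma$, $\Pi_L$, and $\Pi_R$ be the subsets of $\R^d$ on which the first coordinate is zero, non-positive, and non-negative, respectively.
Near a border-collision bifurcation, a continuous piecewise-$C^1$ map can be written as
\begin{equation}
f(y;\mu)=A_Jy+b\mu+h_J(y;\mu),\qquad y\in\Pi_J,\quad J\in\{L,R\}.
\label{eq:f}
\end{equation}
Here $h_L$ and $h_R$ are $C^1$ in $(y,\mu)$ and vanish at $(0,0)$ together with their derivatives.
Dropping these terms and putting $\mu=1$ gives the continuous map
\begin{equation}
g(x)=g_J(x)=A_Jx+b,\qquad x\in\Pi_J .
\label{eq:g}
\end{equation}
The BCNF is the case where $b=e_1$ and each $A_J$ has an arbitrary first column, ones on the superdiagonal, and zeros elsewhere.
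A generic map \eqref{eq:g} is affinely conjugate to the BCNF, after reversing the sign of $\mu$ if necessary \cite{Si16}, but we do not need this reduction.

Throughout the paper {\em $A_L$ and $A_R$ are non-singular and $\Omega$ is a trapping region for $g$}, meaning a non-empty compact set with $g(\Omega)\subset\Int\Omega$.

\begin{definition}
A {\em model} for $g$ is a continuous map of the form \eqref{eq:f}.
A {\em forced model} is a sequence of models $f^{(n)}$, with a common domain, such that $\rD h^{(n)}_J(y;\mu)\to0$ as $(y,\mu)\to(0,0)$, uniformly in $n$.
Its orbits satisfy $y_{n+1}=f^{(n)}(y_n;\mu)$.
\end{definition}

Every model is a forced model that does not depend on $n$.
An {\em itinerary} of a sequence $(y_i)$ is a sequence $s$ of symbols with $y_i\in\Pi_{s_i}$.
Points on $\Sigma$ may receive either symbol.
The {\em Lyapunov exponent} of an orbit with itinerary $s$ is
\begin{equation}
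\chi=\liminf_{n\to\infty}\frac1n\ln\|B_{n-1}\cdots B_0\|,
\end{equation}
where $B_i$ is the Jacobian matrix at $y_i$ of the piece $s_i$ of the map.
By the Borel--Cantelli lemma, $\|B_{n-1}\cdots B_0v\|$ has the same lower growth rate for almost every vector $v$.
A {\em sink} is a periodic solution, disjoint from $\Sigma$, whose multipliers all lie inside the unit circle.

Fix a closed ball $\mathcal B$ with $\Omega\subset\Int\mathcal B$.
An {\em $\ee$-perturbation} of $g$ is a continuous map $G$ on $\mathcal B$ that agrees on each $\Pi_J$ with a $C^1$ map $G_J$, where
\[
\|G_J-g_J\|\le\ee,\qquad \|\rD G_J-A_J\|\le\ee\qquad\text{on }\mathcal B .
\]
For small $\ee$ the set $\Omega$ is a trapping region for every such map.
For $\mu>0$, the {\em blow-up} of $f$ is $x\mapsto f(\mu x;\mu)/\mu$.
Passing to the blow-up does not alter Lyapunov exponents.

\begin{lemma}
\label{le:blowup}
\begin{enumerate}
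\item[(a)] Given a forced model and $\ee>0$, all of its blow-ups are $\ee$-perturbations when $\mu>0$ is sufficiently small.
\item[(b)] Let $\ee_j\to0$, and for each $j$ let $(G^{j,n})_{n\ge0}$ be $\ee_j$-perturbations.
Then there is a forced model such that the blow-up of $f^{(n)}$ equals $G^{j,n}$ on $\Omega$ for all $\mu$ near $4^{-j}$.
If the $G^{j,n}$ do not depend on $n$, neither does $f^{(n)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pieces of the blow-up are $g_J(x)+h_J(\mu x;\mu)/\mu$, which gives (a).
For (b), take smooth cut-off functions $\zeta$ and $\beta$, supported in $\Int\mathcal B$ and $(\frac12,2)$, and equal to $1$ near $\Omega$ and near $1$ respectively.
Put
\[
h^{(n)}_J(y;\mu)=\sum_j\beta(4^j\mu)\,\mu\,\big[\zeta\,(G_J^{j,n}-g_J)\big](y/\mu)
\]
for $\mu>0$, and $h_J^{(n)}=0$ for $\mu\le0$.
The summands have disjoint supports.
The $j$th is $O(\ee_j\mu)$ and its derivatives in $y$ and $\mu$ are $O(\ee_j)$, uniformly in $n$.
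So the $h_J^{(n)}$ are $C^1$, agree on $\Sigma$, and define a forced model.
\end{proof}

\section{A criterion for the persistence of chaos}
\label{sec:main}

Some hypothesis beyond chaos in $g$ is needed.
Take $d=1$, $A_L=\frac12$, $A_R=-3$, $b=1$, and $\Omega=[-3,1.1]$.
Orbits in $\Omega$ enter the invariant interval $[-2,1]$, and $g([-2,0])=[0,1]$.
So $\chi\ge\frac12\ln\frac32$ for every orbit that avoids $0$.
Yet with $h_L=0$ and $h_R=-\mu y$, the blow-up has a period-three sink through $-2\mu/(7+\mu)$ for all small $\mu>0$.
The criterion must therefore account for every itinerary that a perturbation can bring into play.

An {\em $\ee$-chain} is a sequence in $\Omega$ with $\|x_{i+1}-g(x_i)\|\le\ee$ for all $i$.
Write $x\sim y$ if, for every $\ee>0$, there are $\ee$-chains with at least one step from $x$ to $y$ and from $y$ to $x$.
This is a closed equivalence relation on $\{x\mid x\sim x\}$, and its classes are the {\em chain classes}.
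Each class $K$ is compact and satisfies $g(K)=K$, and any two of its points are joined by $\ee$-chains inside $K$ for all $\ee>0$ \cite{Ak93}.

Let $S(K)\subset\{L,R\}^{\mathbb Z}$ be the set of all itineraries of bi-infinite orbits in $K$.
It is compact and invariant under the shift $\sigma$.
Write $A^n(s)=A_{s_{n-1}}\cdots A_{s_0}$.

\begin{definition}
A {\em dominated splitting of index $k\ge1$} for $K$ is a decomposition $\R^d=E(s)\oplus F(s)$, for $s\in S(K)$, with $\dim E(s)=k$, such that $A_{s_0}E(s)=E(\sigma s)$, $A_{s_0}F(s)=F(\sigma s)$, and for some $m\ge1$
\begin{equation}
\|A^m(s)u\|\ge2\|A^m(s)v\|
\label{eq:dom}
\end{equation}
for all $s$ and all unit vectors $u\in E(s)$ and $v\in F(s)$.
\end{definition}

The trivial splitting has index $d$.
A dominated splitting is continuous, and is determined along each single sequence by its index \cite[Appendix B]{BoDi05}.
For a linear map $P$ and a subspace $E$, let $\vol(P|E)$ be the factor by which $P$ multiplies $(\dim E)$-dimensional volume on $E$.

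\begin{definition}
Let $\ell=\ell(K)$ be the smallest index of a dominated splitting for $K$, and let $E\oplus F$ be this splitting. Put
\begin{equation}
\lambda(K)=\lim_{n\to\infty}\frac1{\ell n}\min_{s\in S(K)}\ln\vol\big(A^n(s)|E(s)\big),
\qquad \lambda_*=\inf_K\lambda(K).
\label{eq:lambda}
\end{equation}
\end{definition}

By superadditivity the limit exists and equals the supremum over $n$.
We will see that the infimum is attained.
In the plane, $\lambda(K)>0$ says that $K$ either carries a strictly invariant, expanding field of cones or expands areas exponentially.

\begin{theorem}
\label{th:main}
Let $A_L$ and $A_R$ be non-singular and let $\Omega$ be a trapping region for $g$.
\begin{enumerate}
\item[(a)] For every $\lambda<\lambda_*$ and every model, forced or not, there exists $\delta>0$ such that for all $\mu\in(0,\delta)$ the set $\mu\Omega$ maps into its interior and every orbit in $\mu\Omega$, with any of its itineraries, has $\chi\ge\lambda$.
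\item[(b)] There is a forced model that, for all $\mu$ in a sequence of intervals converging to $0$ from above, is periodic in time and has a periodic solution in $\mu\Omega\setminus\Sigma$ with $\chi<\lambda_*$.
If $\lambda_*\le0$ this solution is a sink.
\end{enumerate}
\end{theorem}

Thus if $\lambda_*>0$, every point of the attractor $\bigcap_nf^n(\mu\Omega;\mu)$ of a model has a positive exponent.
This matters because the attractor often has zero volume.

The remaining results assume that
\begin{equation}
\nu(\Sigma)=0\quad\text{for every $g$-invariant probability measure $\nu$ on $\Omega$.}
\label{eq:ND}
\end{equation}
For the BCNF this holds at all parameters outside a countable union of algebraic hypersurfaces (Lemma~\ref{le:generic}).
For $d\ge2$ let
\[
\alpha(K)=\lim_{n\to\infty}\frac1n\max_{s\in S(K)}\ln\|{\wedge^2}A^n(s)\|
\]
be the largest growth rate of areas on $K$.

\begin{theorem}
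\label{th:converse}
Suppose $g$ is invertible and satisfies \eqref{eq:ND}.
Suppose some chain class $K$ has $\lambda(K)\le0$, and either $\ell(K)=1$ or $\alpha(K)\le0$.
Then some unforced model has a sink in $\mu\Omega$ for all $\mu$ in a sequence of intervals converging to $0$ from above.
\end{theorem}

\begin{corollary}
\label{co:iff}
Suppose $d\ge2$, $g$ is invertible and satisfies \eqref{eq:ND}, and $\alpha(K)\le0$ for all $K$.
The following are equivalent.
\begin{enumerate}
\item[(i)] For every unforced model and all sufficiently small $\mu>0$, Lebesgue almost every point of $\mu\Omega$ has $\chi>0$.
\item[(ii)] For every unforced model and all sufficiently small $\mu>0$, there is no sink in $\mu\Omega$.
\item[(iii)] $\lambda_*>0$.
\item[(iv)] Every chain class has a dominated splitting of index one with $E$ uniformly expanded and $F$ uniformly contracted.
\end{enumerate}
\end{corollary}

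\begin{proof}
Near a sink $\chi<0$, so (i) implies (ii).
Since the infimum in \eqref{eq:lambda} is attained, (ii) implies (iii) by Theorem~\ref{th:converse}.
Theorem~\ref{th:main} shows that (iii) implies (i).
Clearly (iv) implies (iii).
Conversely, $\ell(K)\ge2$ gives $\alpha(K)\ge2\lambda(K)$.
So under (iii) we have $\ell(K)=1$ and $E$ is expanded, and then $\alpha(K)\le0$ forces $F$ to be contracted.
\end{proof}

In particular, the corollary applies to every trapping region of almost every planar BCNF whose two determinants have the same sign and modulus at most one.

\begin{theorem}
\label{th:entropy}
Suppose \eqref{eq:ND} holds and $0<\lambda<\lambda_*$.
There exists $r>0$ such that for every unforced model, all sufficiently small $\mu>0$, and every $y\in\mu\Omega$, the set
\[
\big\{z\in\mu\Omega\;\big|\;\|f^i(z;\mu)-f^i(y;\mu)\|\le r\mu\text{ for }0\le i<n\big\}
\]
has Lebesgue measure $O({\rm e}^{-\lambda n})$ as $n\to\infty$.
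Hence $f$ has sensitive dependence on initial conditions in the interior of $\mu\Omega$.
Moreover, the attractor of any trapping region of $f$ in $\mu\Omega$ has topological entropy at least $\lambda$.
\end{theorem}

\section{Chains and their itineraries}
\label{sec:chains}

Call $s$ an {\em $\ee$-itinerary} of $(x_i)$ if each $x_i$ is within $\ee$ of $\Pi_{s_i}$.
Call a word {\em $(K,m)$-admissible} if it has length at least $m$ and each of its subwords of length $m$ occurs in $S(K)$.
Such a word extends to a bi-infinite one with the same property: continue its first and last subwords of length $m$ as in elements of $S(K)$.

\begin{lemma}
\label{le:words}
\begin{enumerate}
\item[(a)] Given $K$ and $m$ there exists $\ee>0$ such that, for every $\ee$-chain with $m$ terms that lies within $\ee$ of $K$, all $\ee$-itineraries occur in $S(K)$.
\item[(b)] Given an integer $m_K$ for each class $K$, there are a finite set $\mathcal K$ of classes and $\ee>0$ with the following property.
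For every $\ee$-chain $(x_i)_{i\ge0}$ there exist $K\in\mathcal K$ and $t\ge0$ such that every $\ee$-itinerary of $(x_i)_{i\ge t}$ is $(K,m_K)$-admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
If a word of length $m$ arises in (a) for arbitrarily small $\ee$, then by compactness it is an itinerary of an orbit segment in $K$.
Since $g(K)=K$, this segment extends to a bi-infinite orbit in $K$.
This proves (a).

Let $\ee_K$ be the constant of (a) for $m_K$.
The non-empty compact sets that lie in a single chain class form a compact family in the Hausdorff metric, because $\sim$ is closed.
So there is a finite $\mathcal K$ such that each of these sets lies in the open $\ee_K$-neighbourhood of some $K\in\mathcal K$.
A chain returns infinitely often near each point of its limit set.
Hence any Hausdorff limit of limit sets of $\ee$-chains, as $\ee\to0$, lies in a single class.
So for small $\ee$ a tail of each $\ee$-chain lies within $\ee_K$ of some $K\in\mathcal K$, and (a) applies.
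\end{proof}

\begin{lemma}
\label{le:cones}
Let $\lambda<\lambda(K)$ and $\ell=\ell(K)$.
There exist $m,p\ge1$ and $\ee,C>0$ with the following property.
For every bi-infinite $(K,m)$-admissible $s$ there are an $\ell$-dimensional subspace $E_0$ and projections $\pi_n$ of rank $\ell$, with $\|\pi_n\|\le C$, such that
\begin{equation}
\vol\big(\pi_nB_{n-1}\cdots B_0\,|\,E_0\big)\ge C^{-1}{\rm e}^{\ell\lambda n}
\label{eq:vol}
\end{equation}
whenever $p$ divides $n$ and $\|B_i-A_{s_i}\|\le\ee$ for all $i$.
\end{lemma}

\begin{proof}
For $t\in S(K)$ let $\pi(t)$ be the projection onto $E(t)$ along $F(t)$, and let
\[
\mathcal C_a(t)=\{u+v\mid u\in E(t),\ v\in F(t),\ \|v\|\le a\|u\|\}.
\]
On $\ell$-dimensional subspaces contained in $\mathcal C_1(t)$, the map $\pi(t)$ changes volume by a factor bounded away from $0$ and $\infty$.
Also $\pi(\sigma^pt)A^p(t)=A^p(t)\pi(t)$.
So for a large $p$, the matrix $A^p(t)$ multiplies volume on all these subspaces by at least $2{\rm e}^{\ell\lambda p}$ and maps $\mathcal C_1(t)$ into $\mathcal C_{1/2}(\sigma^pt)$.

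By compactness, any matrix sufficiently close to $A^p(t)$ multiplies these volumes by at least ${\rm e}^{\ell\lambda p}$, and maps $\mathcal C_1(t)$ into $\mathcal C_1(t')$ for all $t'\in S(K)$ sufficiently close to $\sigma^pt$.
Choose $t^k\in S(K)$ agreeing with $\sigma^{kp}s$ on a central block of length $m$.
For large $m$ and small $\ee$, the preceding statement applies to each pair $t^k,t^{k+1}$.
So \eqref{eq:vol} holds with $E_0=E(t^0)$ and $\pi_{kp}=\pi(t^k)$.
\end{proof}

\begin{lemma}
\label{le:rare}
Suppose \eqref{eq:ND} holds and $\theta>0$.
There exist $r>0$ and $n_1$ such that, in every $r$-chain with $n\ge n_1$ terms, at most $\theta n$ terms lie within $r$ of $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $r\to0$ and $n\to\infty$.
A limit of their empirical measures is $g$-invariant and gives $\Sigma$ mass at least $\theta$.
\end{proof}

In particular, under \eqref{eq:ND} every forward or backward orbit in $\Omega$ contains arbitrarily long stretches that avoid $\Sigma$.

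\begin{lemma}
\label{le:generic}
For all parameters of the BCNF outside a countable union of algebraic hypersurfaces, no orbit meets $\Sigma$ at more than $d$ times, and so \eqref{eq:ND} holds.
\end{lemma}

\begin{proof}
Fix a finite itinerary and times $n_0<\dots<n_d$.
The first coordinates of the corresponding iterates of $x$ are $d+1$ affine functions of $x$.
If they have a common zero then the determinant of their coefficients vanishes.
This determinant is a polynomial in the parameters, and it suffices to show that it is not identically zero.

Take $A_L=A_R=A$ with distinct eigenvalues $a_1,\dots,a_d\in(0,1)$.
The first coordinate of $g^n(x)$ is $1/\det(I-A)+\sum_ic_ia_i^n$, where $(c_1,\dots,c_d)$ is an invertible affine function of $x$.
So the determinant is a non-zero multiple of the generalised Vandermonde determinant with nodes $1,a_1,\dots,a_d$, which is non-zero.
Condition \eqref{eq:ND} follows by Poincar\'e recurrence.
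\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:entropy}}
\label{sec:proof}

Step 1 proves Theorem~\ref{th:main}(a), Steps 2--4 prove Theorem~\ref{th:main}(b), and Step 5 proves Theorem~\ref{th:entropy}.
We write $\rho$ for spectral radius.

\step{1}{The lower bound.}
Suppose $\lambda<\lambda(K)$ for all $K$.
Apply Lemma~\ref{le:cones} to each class, then Lemma~\ref{le:words}(b) to the resulting integers $m_K$.
Take $\ee$ smaller than the finitely many constants involved, and so small that $\ee$-perturbations map $\Omega$ into its interior and have Jacobian matrices with uniformly bounded inverses.

An orbit of a sequence of $\ee$-perturbations is an $\ee$-chain, so \eqref{eq:vol} holds along one of its tails.
Since $\vol(\pi_nP|E_0)\le(C\|P\|)^\ell$, the products along this tail have norm at least a constant times ${\rm e}^{\lambda n}$ when $p$ divides $n$.
A bounded number of extra factors at either end does not affect the growth rate.
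Thus $\chi\ge\lambda$, and (a) follows from Lemma~\ref{le:blowup}(a).

\step{2}{Loops that exchange directions.}
Fix $\ee>0$ and a class $K$ with $\lambda(K)<\lambda_*+\ee/2$, and put $\ell=\ell(K)$.
Let $X$ be the compact space of pairs $\xi$ consisting of a bi-infinite orbit in $K$ and one of its itineraries.
The shift on $X$ is chain transitive.
Indeed, follow $\xi$ up to a large positive time, then a fine chain in $K$ with any itinerary, then $\xi'$ from a large negative time.
By compactness, all shifts of this sequence are close to $X$.

Regard $E$, $F$, and $A(\xi)=A_{s_0}$ as defined on $X$.
The bundle $E$ has no non-trivial dominated splitting, since adding $F$ to the weaker part would give a splitting of index less than $\ell$.
Selgrade's theorem states that, for a linear flow over a compact chain transitive base, the chain classes of the projective bundle are the projectivised bundles of the finest dominated splitting \cite{Se75}, \cite[\S5.2]{CoKl00}.
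It applies to discrete time by suspension.
Hence the induced map on the projective bundle of $E$ is chain transitive.

Fix $\xi\in X$ and small $\eta,\delta\le\ee$.
A {\em loop} is a $\delta$-chain $\xi_0,\dots,\xi_n$ in $X$ from $\xi$ to $\xi$, together with matrices $B_i$ within $\eta$ of $A(\xi_i)$ that carry $E(\xi_i)$ to $E(\xi_{i+1})$ and $F(\xi_i)$ to $F(\xi_{i+1})$.
Its {\em product} $P$ is the restriction of $B_{n-1}\cdots B_0$ to $E(\xi)$.
Loops can be concatenated.
For small $\eta$ and $\delta$, inequality \eqref{eq:dom} holds along loops with $1$ in place of $2$, so
\begin{equation}
\rho(B_{n-1}\cdots B_0)\le\|P\|.
\label{eq:rho}
\end{equation}

Take $\delta$ small compared with $\eta$.
Then suitable $B_i$ exist along every $\delta$-chain in $X$.
Along a $\delta$-chain in the projective bundle they can also be chosen to carry each line to the next.
By compactness, any two points of this bundle are joined by a $\delta$-chain of length at most some $n_*$.
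In particular, any line in $E(\xi)$ is sent to any other by the product of a loop of length at most $n_*$.

\step{3}{Equalise the singular values.}
Here $C$ denotes constants independent of $n$ and $j$.
Put $w_k(P)=\ln\|{\wedge^k}P\|$, with $w_0=0$.
Take a segment of length $n$ that realises the minimum in \eqref{eq:lambda}, and join both ends to $\xi$.
This gives a loop of length between $n$ and $n+2n_*$ whose product $P_0$ satisfies
\[
w_\ell(P_0)\le\ell\lambda(K)n+C .
\]
If $\ell=1$ we use this loop.
Otherwise we use the doubling $P\mapsto PRP$ of \cite{BoMo15}.

Write $Pv_i=a_iu_i$, where $(u_i)$ and $(v_i)$ are orthonormal and $a_1\ge\dots\ge a_\ell>0$.
Let $R$ be the product of a loop of length at most $n_*$ with $Ru_1$ parallel to $v_\ell$.
For $0<k<\ell$, write ${\wedge^k}P=P'+P''$, where $P'$ is the leading rank-one term of the singular value decomposition.
Then $\|P'\|={\rm e}^{w_k(P)}$ and $\|P''\|={\rm e}^{w_k(P)}a_{k+1}/a_k$.
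Since $Ru_1$ is orthogonal to $v_1,\dots,v_k$, we have $P'({\wedge^k}R)P'=0$.
Estimating the other three terms gives
\begin{equation}
w_k(PRP)\le w_{k-1}(P)+w_{k+1}(P)+C .
\label{eq:heat}
\end{equation}
Also $|w_\ell(PRP)-2w_\ell(P)|\le C$.

Define $P_{j+1}=P_jR_jP_j$ in this way.
The numbers $D_k=w_k-\frac k\ell w_\ell$ are non-negative, vanish for $k=0$ and $k=\ell$, and satisfy \eqref{eq:heat} too.
So $\Delta_j=\sum_k\sin(\pi k/\ell)D_k(P_j)$ obeys
\[
\Delta_{j+1}\le2\cos(\pi/\ell)\Delta_j+C ,
\]
and $2^{-j}\Delta_j\to0$.
Therefore $\ln\|P_j\|\le2^j(\lambda(K)n+C)$ for large $j$.
The length of this loop is between $2^jn$ and $2^j(n+3n_*)$.
By \eqref{eq:rho}, for large $n$ we obtain a loop whose periodic repetition has exponent less than $\lambda_*+\ee$.

\step{4}{Realise the loop.}
The zeroth coordinates of the loop form a periodic chain $(x_i)$ in $K$, with itinerary $s$, whose errors tend to zero with $\ee$.
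Choose points $x_i'\in\Omega\cap\Int\Pi_{s_i}$ within $\ee$ of $x_i$, with the same period, and put
\[
G^i(x)=g(x)+x'_{i+1}-g(x_i')+({\rm e}^{-\ee}B_i-A_{s_i})(x-x_i').
\]
This periodic sequence of perturbations has the periodic solution $(x_i')$, with $\chi<\lambda_*$.
The size of the perturbations tends to zero with $\ee$, so Lemma~\ref{le:blowup}(b) gives (b).

If the infimum in \eqref{eq:lambda} were not attained, Step 1 would apply with $\lambda=\lambda_*$, contradicting (b).
So it is attained.

\step{5}{Sensitive dependence and entropy.}
Assume \eqref{eq:ND}.
Choose $\lambda'\in(\lambda,\lambda_*)$ and put $\theta=(\lambda'-\lambda)/\ln2$.
Take $r$ as in Lemma~\ref{le:rare} and smaller than the constant $\ee$ of Step 1 for $\lambda'$.
Let $G$ be an $r$-perturbation, and let $Z_n(x)$ be the set of $z\in\Omega$ with $\|G^i(z)-G^i(x)\|\le r$ for $0\le i<n$.

Let $K$ and $t$ be given by Lemma~\ref{le:words}(b) for the orbit of $x$, and let $n$ be a large multiple of $p$.
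The length-$n$ itineraries of points in $Z_n(G^t(x))$ are $r$-itineraries of the orbit of $G^t(x)$.
So they are $(K,m_K)$-admissible, and there are at most $2^{\theta n}$ of them.

Let $Z$ be the set of points of $\Omega$ with one such itinerary $s$.
For $z,z'\in Z$,
\[
G^n(z)-G^n(z')=B_{n-1}\cdots B_0(z-z'),
\]
where $B_i$ is an average of $\rD G_{s_i}$ over a line segment.
By \eqref{eq:vol}, $\pi_n\circ G^n$ is therefore injective on the intersection of $Z$ with any translate of $E_0$.
There it is the restriction of a $C^1$ map with Jacobian at least $C^{-1}{\rm e}^{\lambda'n}$, and its image lies in a ball of fixed radius in an $\ell$-dimensional space.
By change of variables and Fubini's theorem, $Z$ has measure $O({\rm e}^{-\lambda'n})$.

Thus $Z_n(G^t(x))$ has measure $O({\rm e}^{-\lambda n})$, and by monotonicity this extends to all $n$.
The pieces of $G$ are bi-Lipschitz, so $Z_n(x)$ has measure at most $C_x{\rm e}^{-\lambda n}$ for some $C_x$.

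Finally, any trapping region of $G$ in $\Omega$ contains a set of positive outer measure on which $C_x$ is bounded.
A maximal $(n,r)$-separated subset of this set has at least a constant times ${\rm e}^{\lambda n}$ points.
So the entropy on the trapping region, which equals the entropy on its attractor, is at least $\lambda$.
Lemma~\ref{le:blowup}(a) completes the proof.
\hfill$\Box$

\section{A closing lemma for piecewise-linear maps}
\label{sec:closing}

In Step 4 each error of the chain was corrected at its own time.
A time-independent perturbation must correct all errors at once, even where the chain passes extremely close to itself.
In this section $g$ is invertible and satisfies \eqref{eq:ND}.

\begin{definition}
An {\em $N$-tower} is an open set $V\subset\Omega$ such that $V,g(V),\dots,g^N(V)$ are pairwise disjoint and do not meet $\Sigma$.
We write $\hat V=\bigcup_{0\le k<N}g^k(V)$.
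A {\em cycle} for $V$ is a finite, cyclically ordered sequence $(x_i)$ in $\Omega$ that meets $V$ and has $x_{i+1}=g(x_i)$ whenever $x_i\notin V$.
At a term $a=x_i\in V$ the cycle {\em jumps} from $a$ to $\hat a=g^{-1}(x_{i+1})$.
\end{definition}

We use the following quantitative form of Pugh's linear algebra lemma \cite{Pu67}, proved in Appendix~\ref{app:pugh}.

\begin{lemma}
\label{le:pugh}
Let $T_0,\dots,T_{N-1}$ be invertible $d\times d$ matrices.
There are a Euclidean norm $|\cdot|$ and constants $c_k>0$ such that the norms $\|v\|_k=c_k\|T_kv\|$ satisfy $\|v\|_k\ge|v|$, and every $v$ can be written as $v_0+\dots+v_{N-1}$ with
\[
\|v_k\|_k\le\tfrac dN|v|,\qquad|v_0+\dots+v_k|\le|v|\qquad\text{for all }k.
\]
\end{lemma}

\begin{proposition}
\label{pr:closing}
For every $\ee>0$ there exists $N$ such that, for every $N$-tower $V$ and compact $V_0\subset V$, there exists $\gamma>0$ with the following property.
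Suppose all non-zero jumps of a cycle start in $V_0$ and have length at most $\gamma$.
Suppose its terms are given real weights with positive sum.
Then there is an injective $\ee$-perturbation $G$, equal to $g$ outside $\hat V$, with a periodic orbit in $\Omega$ whose points correspond bijectively to a subfamily of the terms with positive total weight.
Each point is within $\ee$ of its term, and equals it if the term is outside $\hat V$.
\end{proposition}

\begin{proof}
Exchanging the successors of two terms splits a cyclic sequence into two.
At least one of these has positive weight, and we keep that one.
We call this operation a {\em shortcut}.
(A similar choice between two cycles is used in \cite{AbCr11} to control periods.)

Choose $\eta\le\frac14$ with $2\eta\|A_J\|\le\ee$ for both $J$.
Put $\Gamma=2+2/\eta$ and take $N\ge10d\,\Gamma^{n_0}$, where $n_0$ is a constant specified below that depends only on $d$.

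\medskip\noindent{\em Cells.}
Split $V$ into finitely many disjoint open sets $W$ according to the first $N$ symbols of the itinerary.
On each $W$ the map $g^k$ is affine, with linear part $T_k$ say, and we use the norms of Lemma~\ref{le:pugh} there.
Let $r(x)$ be the minimum of a small constant $r_0$ and the $|\cdot|$-distance from $x$ to the complement of $W$.
This function is $1$-Lipschitz.

In coordinates orthonormal for $|\cdot|$, partition $W$ into {\em cells}: the maximal half-open dyadic cubes $Q$ with $\diam Q\le\frac1{20}\inf_Qr$.
By maximality, $\diam Q\ge r(y)/42$ for $y\in Q$.
So each ball with centre $x$ and radius $r(x)/2$ meets at most $n_0=n_0(d)$ cells.
Choose $\gamma$ so that all jumps satisfy $|\hat a-a|\le r(a)/20$.

\medskip\noindent{\em First shortcuts.}
While two terms lie in the same cell, take a shortcut at these terms.
Throughout this process each $\hat a$ is within $r(a')/20$ of some point $a'$ in the cell of $a$.
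At the end each cell contains at most one term.
Label the terms in $V$ as $a^\iota$.
Their jumps satisfy $|\hat a^\iota-a^\iota|\le r(a^\iota)/5$.

By Lemma~\ref{le:pugh} there are points $a^\iota=z^\iota_0,z^\iota_1,\dots,z^\iota_N=\hat a^\iota$ with
\begin{equation}
|z_k^\iota-a^\iota|\le\frac{r(a^\iota)}5,\qquad
\|z^\iota_{k+1}-z^\iota_k\|_k\le\frac{d\,r(a^\iota)}{5N}.
\label{eq:path}
\end{equation}
For $0<k<N$, replace the $k$th term after $a^\iota$ by $g^k(z_k^\iota)$, keeping its weight.
A term $g^k(z)$, with $z\in W$ and $0\le k<N$, is now followed by a term $g^{k+1}(z^+)$.
We call $(z,z^+)$ a {\em move of level $k$}, with length $\|z^+-z\|_k$.

\medskip\noindent{\em Second shortcuts.}
Two moves $(z,z^+)$ and $(y,y^+)$ of level $k$ in the same $W$ {\em conflict} if $\eta\|z-y\|_k$ is at most the sum of their lengths.
While there is a conflict, take a shortcut at $g^k(z)$ and $g^k(y)$.
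The retained sequence has one new move, either $(z,y^+)$ or $(y,z^+)$.
The process ends because the sequence gets shorter.

Attach a set $I$ of labels to each move.
Initially $I=\{\iota\}$, and a new move receives the union of the two old sets.
Distinct moves of one level thus have disjoint label sets.
Let $r_I=\max_{\iota\in I}r(a^\iota)$, and let $D_I$ be the $\|\cdot\|_k$-diameter of the set $\{z_k^\iota,z_{k+1}^\iota\mid\iota\in I\}$, which contains both ends of the move.
We claim that at all times
\begin{equation}
\#I\le n_0,\qquad D_I\le\Gamma^{\#I-1}\frac{d\,r_I}{5N}.
\label{eq:cluster}
\end{equation}
Initially this is \eqref{eq:path}.
If a conflict produces $I=I'\cup I''$, then
\[
D_I\le(1+1/\eta)(D_{I'}+D_{I''})\le\Gamma\max(D_{I'},D_{I''}).
\]
This gives the second inequality, and also $D_I\le\Gamma^{n_0}d\,r_I/(5N)\le r_I/50$.
By \eqref{eq:path}, all the $a^\iota$ with $\iota\in I$ are then within $(\frac25+\frac1{50})r_I<r_I/2$ of the one that attains $r_I$.
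They lie in distinct cells, so $\#I\le n_0$.
This proves \eqref{eq:cluster}.

\medskip\noindent{\em The perturbation.}
To each remaining move assign the closed $\|\cdot\|_k$-ball with centre $z$ and radius $\|z^+-z\|_k/\eta$.
By \eqref{eq:cluster} the radius is at most $r_I/100$, and $z$ is within $(\frac15+\frac1{50})r_I$ of the point $a^\iota$ that attains $r_I$.
So the ball lies in $W$, and its image under $g^k$ is a round ball in $g^k(W)$.
These images are pairwise disjoint, since $V$ is a tower and no conflicts remain.

In each image of positive radius, add to the identity the vector $g^k(z^+)-g^k(z)$ multiplied by a bump function equal to $1$ at the centre.
This defines a diffeomorphism $\phi$ whose derivative is within $2\eta$ of the identity and which preserves both half-spaces.
Then $G=g\circ\phi$ maps $g^k(z)$ to $g^{k+1}(z^+)$ for every move, so the retained sequence is a periodic orbit of $G$.
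It has no repeated points, as these would lead to conflicting moves of level $0$.
All displacements are $O(r_0)$, so for small $r_0$ the map $G$ has the stated properties.
\end{proof}

The next lemma adapts the topological towers of \cite{BoCr04} so that they avoid $\Sigma$.

\begin{lemma}
\label{le:tower}
Let $K$ be a chain class, $N\ge1$, and $N'=(d+1)(2N+1)$.
Let $Y\subset K$ be compact and contain no periodic point of period at most $N'$.
Let $Z\subset K$ be a finite set of non-periodic points such that $Z,\dots,g^N(Z)$ are pairwise disjoint and do not meet $\Sigma$.
Then some $N$-tower contains $Z$ and meets the full orbit of every point of $Y$.
\end{lemma}

\begin{proof}
Call a compact set $U\subset\Int\Omega$ a {\em base} if $U,\dots,g^N(U)$ are pairwise disjoint and do not meet $\Sigma$, and $U$ has no periodic point of period at most $N'$.
Then $Z$ is a base, and so is any sufficiently small compact neighbourhood of a base.

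By Lemma~\ref{le:rare} and compactness, there are finitely many closed balls $B\subset\Int\Omega$ whose union meets the orbit of every point of $Y$, and for each of which $B,\dots,g^{N'}(B)$ are pairwise disjoint and do not meet $\Sigma$.
It suffices to show that any base can be enlarged to a base that meets every orbit through one such $B$.
We then treat the balls in turn and take a small open neighbourhood of the result.

First enlarge the base to a base $U$ that is a finite union of cubes, each disjoint from its first $N'$ images.
After small independent translations of the cubes, no segment $y,\dots,g^{N'}(y)$ meets their boundaries more than $d$ times.
Indeed, $d+1$ meetings would involve $d+1$ different cubes.
The positions of the faces involved would then lie in the image of one of finitely many Lipschitz maps $\R^d\to\R^{d+1}$, and these images have measure zero.

Let $R$ be the compact set of $y\in B$ for which $y,\dots,g^{N'}(y)$ avoid $\Int U$.
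Each of these segments meets $U$ at most $d$ times.
Put $t_j=N+j(2N+1)$ for $0\le j\le d$.
The $d+1$ intervals $[t_j-N,t_j+N]$ are disjoint and lie in $[0,N']$.
So $R$ is covered by the open sets
\[
O_j=\{y\mid g^k(y)\notin U\text{ whenever }|k-t_j|\le N\}.
\]
Write $R=\bigcup_jR_j$ with $R_j\subset O_j$ compact.
By the definition of $O_j$ and the disjointness of the images of $B$, the set $U\cup\bigcup_jg^{t_j}(R_j)$ is a base.
It meets every orbit through $B$.
\end{proof}

\section{Proof of Theorem \ref{th:converse}}
\label{sec:converse}

By Lemma~\ref{le:blowup}(b) it suffices to find arbitrarily small perturbations with a sink in $\Omega$.
Suppose instead that, for some $\ee_0>0$, no $\ee_0$-perturbation has one.
We show in five steps that $\lambda(K)>0$.

\step{1}{Periodic orbits are uniformly unstable.}
There exists $\kappa>0$ with the following property.
If $(y_i)$ is an orbit in $\Omega$, of least period $n$, of a $\kappa$-perturbation $G$, and if $y_i\in\Pi_{s_i}$ and $\|B_i-A_{s_i}\|\le\kappa$ for $0\le i<n$, then
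\begin{equation}
\rho(B_{n-1}\cdots B_0)\ge{\rm e}^{\kappa n}.
\label{eq:unstable}
\end{equation}
To see this we argue as in \cite{Fr71}.
Take small disjoint balls centred at the $y_i$.
Choose $y_i'\in\Int\Pi_{s_i}$ at a distance from $y_i$ that is much smaller than all the radii.
In the $i$th ball add to both pieces of $G$ the function
\[
y'_{i+1}-G(y_i')+\big({\rm e}^{-\kappa}B_i-\rD G(y_i')\big)(x-y_i'),
\]
multiplied by a bump function equal to $1$ on the concentric ball of half the radius.
The result is an $O(\kappa)$-perturbation, with a constant independent of the orbit.
It has the periodic orbit $(y_i')$, with Jacobian matrices ${\rm e}^{-\kappa}B_i$.
For small $\kappa$ this cannot be a sink, which is \eqref{eq:unstable}.

\step{2}{Invariant measures are uniformly unstable.}
We claim that every ergodic measure $\nu$ of $g$ on $K$ has largest Lyapunov exponent at least $\kappa$.
For periodic $\nu$ this is \eqref{eq:unstable}.
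Suppose $\nu$ is not periodic and has exponent less than some $\kappa'<\kappa$.

Let $\varphi(x)$ be the maximum of $\ln\|A^m(s)\|$ over the itineraries of $x$.
By \eqref{eq:ND} the itinerary is $\nu$-almost surely unique, so $\int\varphi\,d\nu<\kappa'm$ for some $m$.
Since $\varphi$ is upper semicontinuous, there is a continuous $\psi\ge\varphi$ on $\Omega$ with $\int\psi\,d\nu<\kappa'm$.

Fix a small $\ee\le\kappa$ and take $N$ from Proposition~\ref{pr:closing}.
A $\nu$-typical point $x$ is recurrent and non-periodic, and its orbit avoids $\Sigma$.
So a small ball about $x$ is an $N$-tower.
For suitable large $k$, the sequence $g(x),\dots,g^k(x)$ is a cycle with one arbitrarily short jump, and the weights $\kappa'm-\psi(g^i(x))$ have positive sum.
The proposition provides a periodic orbit $(y_i)$ of an $\ee$-perturbation.
Let $n$ be its period and $s$ an itinerary of period $n$.

By compactness, each word $s_i\cdots s_{i+m-1}$ is an itinerary under $g$ of a point whose distance from $y_i$ tends to zero with $\ee$.
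So for small $\ee$, the number $\ln\|A^m(\sigma^is)\|$ exceeds the value of $\psi$ at the term corresponding to $y_i$ by at most $(\kappa-\kappa')m$.
Hence
\[
m\ln\rho(A^n(s))\le\sum_{i=0}^{n-1}\ln\|A^m(\sigma^is)\|<\kappa mn .
\]
(For the first inequality, cut $A^{mn}(\sigma^js)$ into blocks of length $m$ and average over $j$.)
This contradicts \eqref{eq:unstable} and proves the claim.

If $\ell(K)=1$, then \eqref{eq:lambda} is the limit of the least Birkhoff averages of the continuous function $\ln\vol(A|E)$ on the space $X$ of section~\ref{sec:proof}.
It equals the integral of this function against some ergodic measure, which is the largest exponent of the projection of that measure to $K$.
So $\lambda(K)\ge\kappa$.
It remains to show that $\ell(K)=1$ when $d\ge2$ and $\alpha(K)\le0$.

\step{3}{Periodic itineraries are uniformly dominated.}
Choose $m$ with $\|{\wedge^2}A^m(s)\|<{\rm e}^{\kappa m/2}$ on $S(K)$.
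Fix $\ee\le\kappa$ so small that Lemma~\ref{le:words}(a) holds, and that this inequality survives changes of size $\ee$ in the factors.
Let $\mathcal P$ be the set of itineraries, with the period of the orbit, of periodic orbits of $\ee$-perturbations that lie in $\Omega$ and within $\ee$ of $K$.

For $s\in\mathcal P$ and $\|B_i-A_{s_i}\|\le\ee$, the two largest eigenvalues of $B_{n-1}\cdots B_0$ have a product of modulus at most ${\rm e}^{\kappa n/2}$.
By \eqref{eq:unstable}, one eigenvalue is outside the unit circle and all others are inside.
In particular, all periodic orbits of $g$ in $K$ are hyperbolic.
They avoid $\Sigma$ by \eqref{eq:ND}.

We now use a lemma of Ma\~n\'e \cite[Lemma II.3]{Ma82}.
Consider a family of periodic sequences of matrices, uniformly bounded together with their inverses.
Suppose that, for some $\ee>0$, every sequence within $\ee$ of a member and with the same period has a hyperbolic product.
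Then the splittings into unstable and stable subspaces satisfy \eqref{eq:dom} with one integer $m'$ for the whole family.
Thus all $s\in\mathcal P$ have splittings of index one that satisfy \eqref{eq:dom} with a common $m'$.

\step{4}{Every word of $S(K)$ occurs in $\mathcal P$.}
Let $(x_i)$ be a bi-infinite orbit in $K$ with itinerary $s$, and let $M\ge1$.
We find a member of $\mathcal P$ that agrees with $s$ for $|i|\le M$.
If the orbit is periodic then $s\in\mathcal P$, so assume it is not.

Take $N$ from Proposition~\ref{pr:closing} for $\ee/2$.
The points of $K$ with period at most $N'$ are hyperbolic, hence finite in number, and $g$ is affine near each.
By shadowing for hyperbolic linear maps, they have an open neighbourhood $O$ such that, for small $\delta$, every finite $\delta$-chain in $O$ is within a constant times $\delta$ of an orbit segment.

By Lemma~\ref{le:rare} we can choose $i_-<-M-N$ and $i_+>M$ so that $Z=\{x_{i_-},x_{i_+}\}$ satisfies the hypothesis of Lemma~\ref{le:tower}.
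Apply that lemma with $Y=K\setminus O$, and delete from the tower the points $x_i$ with $i_-<i<i_+$.
The result is an $N$-tower $V$.
It contains $Z$, so it still meets the orbit of every point of $Y$.
Moreover $x_i\notin\hat V$ for $|i|\le M$.

By compactness there are an integer $T$ and compact sets with $Z\subset V_1\subset\Int V_0$ and $V_0\subset V$, such that every point of $Y$ reaches $\Int V_1$ within $T$ forward or backward iterations.
For small $\delta$, any $\delta$-chain that extends $T$ steps on both sides of a point of $Y$ then meets $V_1$ within those steps.

Take a $\delta$-chain in $K$ from $x_{i_+}$ to $x_{i_-}$, and cut it at each of its terms in $V_1$.
In each piece, all terms more than $T$ steps from both ends lie in $O$.
Since $g$ is bi-Lipschitz, each piece is within $C\delta$ of an orbit segment, where $C$ is independent of $\delta$.
Replace the pieces by these segments and close up the sequence with $x_{i_-},\dots,x_{i_+}$.
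For small $\delta$ we obtain a cycle for $V$ that lies within $\ee/2$ of $K$, and whose non-zero jumps start in $V_0$ and have length at most $\gamma$.

Give weight $1$ to the term $x_0$ and weight $0$ to all others.
Proposition~\ref{pr:closing} gives an injective perturbation $G$ with a periodic orbit through $x_0$ that lies within $\ee$ of $K$.
Since $G=g$ outside $\hat V$, this orbit contains $x_{-M},\dots,x_M$ exactly.
These points are distinct, so we may give them the symbols $s_{-M},\dots,s_M$, including at points of $\Sigma$.

\step{5}{Pass to the limit.}
By Step 4, each $s\in S(K)$ is a limit of members of $\mathcal P$.
Pass to a subsequence along which their splittings at time zero converge.
The limiting subspaces and their images along $s$ satisfy \eqref{eq:dom} with the integer $m'$, and this inequality forces them to be complementary.
Thus $\ell(K)=1$.
By Step 2, $\lambda(K)\ge\kappa>0$, which is a contradiction.
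\hfill$\Box$

\section{An application to planar maps and power converters}
\label{sec:application}

Consider the planar BCNF, for which
\[
A_J=\begin{bmatrix}\tau_J&1\\-\delta_J&0\end{bmatrix},\qquad b=\begin{bmatrix}1\\0\end{bmatrix}.
\]
The main theorem of \cite{SiGl24} assumes $\delta_L>0$, $\delta_R>\tau_R^2/4$, and a condition on the backward orbit of the origin.
Its other hypotheses include the following, where we take cones to be closed, as in its application.
\begin{enumerate}
\item[(H1)] Points of $\Omega\cap\Pi_L$ leave $\Pi_L$ within $p_{\max}$ iterations, and those in the open third quadrant take at least $p_{\min}$.
Points of $\Omega\cap\Pi_R$ leave $\Pi_R$ within $q_{\max}$ iterations, and those in the open first quadrant take at least $q_{\min}$.
\item[(H2)] There are a closed cone $\mathcal C\ne\{0\}$ and $c>1$ such that $Mv\in\Int\mathcal C$ and $\|Mv\|\ge c\|v\|$ for all non-zero $v\in\mathcal C$ and all $M=A_R^qA_L^p$ with $p_{\min}\le p\le p_{\max}$ and $q_{\min}\le q\le q_{\max}$.
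\end{enumerate}
The next result shows that Theorem~\ref{th:main} contains that theorem.
It also shows that the backward orbit condition can be dropped and $\delta_R>\tau_R^2/4$ can be relaxed to $\delta_R>0$.

\begin{proposition}
\label{pr:planar}
If $\delta_L,\delta_R>0$ and (H1) and (H2) hold, then $\lambda_*\ge\frac{\ln c}{p_{\max}+q_{\max}}$.
\end{proposition}

\begin{proof}
We first show that, in every $s\in S(K)$, the runs of $L$ and of $R$ have lengths within the stated bounds.
The upper bounds follow directly from (H1).
Let $u_i$ be the first coordinates of an orbit $(x_i)$ in $K$ with itinerary $s$, so that
\[
x_i=(u_i,-\delta_{s_{i-1}}u_{i-1}),\qquad u_{i+1}=\tau_{s_i}u_i-\delta_{s_{i-1}}u_{i-1}+1 .
\]
Suppose $s_1=\dots=s_k=J$ and $s_0=s_{k+1}=J'\ne J$.
Since $K\subset\Int\Omega$, it suffices to find a nearby orbit with a run of $J$, of length at most $k$, whose points and two neighbours avoid $\Sigma$.
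Such a run starts in the open quadrant named in (H1).

If $u_1=\dots=u_k=0$, then $u_0$ and $u_2=1-\delta_{J'}u_0$ are on the closed side $J'$ and are not both zero.
A small change in $u_0$, followed by a smaller change in $u_1$, gives a run of length one.

Otherwise, by passing to part of the run, we may assume $u_1,\dots,u_k\ne0$, with $u_0$ and $u_{k+1}$ on the closed side $J'$.
If at most one of these two vanishes, we move it off zero, using that $g$ is a homeomorphism.
If both vanish, put $M=A_J^kA_{J'}$.
We need a displacement $v$ of $x_0$ such that $v$ and $Mv$ both point into side $J'$.
This exists if $M_{12}\ne0$ or $M_{11}>0$.

Suppose $M_{12}=0$.
Since $A_{J'}e_2=A_Je_2=e_1$, we have $A_J^{k+1}=aI$ with $a=M_{22}$.
If $a<0$, then $g_J$ has a fixed point with first coordinate $1/\det(I-A_J)$.
Thus $u_{k+1}=(1-a)/\det(I-A_J)\ne0$, a contradiction.
So $a>0$ and $M_{11}=\det(M)/a>0$, as required.

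Now take the periodic solutions of Theorem~\ref{th:main}(b).
By Lemma~\ref{le:words}(b), for small $\mu$ their itineraries obey the same bounds on runs.
For any $c'\in(1,c)$, condition (H2) holds with $c'$ for all matrices sufficiently close to the $A_R^qA_L^p$.
Hence $\lambda_*>\chi\ge(\ln c')/(p_{\max}+q_{\max})$ for small $\mu$.
Let $c'\to c$.
\end{proof}

For the DC/DC converter studied in \cite{SiGl24}, conditions (H1) and (H2) were checked there numerically, with $6\le p\le8$ and $2\le q\le3$.
Granting these computations, $\lambda_*>0$.
So just past the bifurcation, every orbit in the trapping region has a positive Lyapunov exponent.
This remains true if the higher-order terms fluctuate from one switching period to the next, as in a forced model.

\section{Discussion}
\label{sec:conc}

The sign of $\lambda_*$ decides whether chaos throughout a trapping region can be inferred from the normal form alone.
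For forced models this holds for every continuous two-piece map with non-singular matrices.
For unforced models, $\lambda_*>0$ is always sufficient, and it is necessary for almost every invertible BCNF that does not expand areas.
In that setting a search for expanding cones loses nothing, provided the cones are allowed to depend on the itinerary.

We have not proved the unforced converse in general.
It remains open for non-invertible maps, for maps that violate \eqref{eq:ND}, and for classes with $\ell(K)\ge2$ and $\lambda(K)\le0<\alpha(K)$.
In the last case one needs a periodic orbit that both spends most of its time where volume is not expanded and visits the places where domination fails.
The shortcuts of section~\ref{sec:closing} preserve either property, but need not preserve both.

The higher-order terms that we construct are only piecewise-$C^1$ at the bifurcation, which is the regularity assumed in \cite{SiGl24}.
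The sinks they create may have small basins and may coexist with chaotic attractors.
It would be interesting to know whether piecewise-analytic terms can always create sinks when $\lambda_*\le0$.

\appendix

\section{Proof of Lemma \ref{le:pugh}}
\label{app:pugh}

We use the variational argument behind John's theorem on extremal ellipsoids \cite{Jo48}.
Let $\mathfrak m(T)$ be the least singular value of $T$.
Consider $\sum_k\ln\mathfrak m(T_kS)$ as a function of matrices $S$ with determinant one.
Since $\mathfrak m(T_kS)\le\|T_k\|\mathfrak m(S)$, this tends to $-\infty$ as $\|S\|\to\infty$, so it has a maximum.
After a linear change of coordinates in the common domain of the $T_k$, the maximum is at $S=I$.
Let $|\cdot|$ be the Euclidean norm in these coordinates, and let $c_k=1/\mathfrak m(T_k)$.
Then $\|v\|_k\ge|v|$, with equality on the eigenspace $W_k$ of the least eigenvalue of $T_k^{\sf T}T_k$.

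For symmetric $Y$, the right derivative of $\ln\mathfrak m(T_k{\rm e}^{tY})$ at $t=0$ is the minimum of $u^{\sf T}Yu$ over unit vectors $u\in W_k$.
Maximality therefore gives
\begin{equation}
\sum_k\ \min_{u\in W_k,\,|u|=1}u^{\sf T}Yu\le0\qquad\text{for all symmetric $Y$ with trace zero.}
\label{eq:john}
\end{equation}
Let $\mathcal H_k$ be the convex hull of the matrices $uu^{\sf T}$ with $u\in W_k$ and $|u|=1$.
The set $\sum_k\mathcal H_k$ is compact and convex, and consists of symmetric matrices with trace $N$.
If it did not contain $\frac NdI$, a separating functional would contradict \eqref{eq:john}.
So $\sum_kH_k=\frac NdI$ for some $H_k\in\mathcal H_k$.

Put $v_k=\frac dNH_kv$.
These vectors sum to $v$.
Since $v_k\in W_k$ and $0\le H_k\le I$, we have $\|v_k\|_k=|v_k|\le\frac dN|v|$.
The partial sums of the matrices $\frac dNH_k$ lie between $0$ and $I$, which gives the remaining inequality.
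\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AbCr11} F.~Abdenur and S.~Crovisier. Transitivity and topological mixing for $C^1$ diffeomorphisms. arXiv:1111.4206, 2011.

\bibitem{Ak93} E.~Akin. {\em The General Topology of Dynamical Systems}. Amer. Math. Soc., 1993.

\bibitem{BaYo98} S.~Banerjee, J.A.~Yorke, and C.~Grebogi. Robust chaos. {\em Phys. Rev. Lett.}, 80:3049--3052, 1998.

\bibitem{BoMo15} J.~Bochi and I.D.~Morris. Continuity properties of the lower spectral radius. {\em Proc. London Math. Soc.}, 110:477--509, 2015.

\bibitem{BoCr04} C.~Bonatti and S.~Crovisier. R\'ecurrence et g\'en\'ericit\'e. {\em Invent. Math.}, 158:33--104, 2004.

\bibitem{BoDi03} C.~Bonatti, L.J.~D\'iaz, and E.R.~Pujals. A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources. {\em Ann. of Math.}, 158:355--418, 2003.

\bibitem{BoDi05} C.~Bonatti, L.J.~D\'iaz, and M.~Viana. {\em Dynamics Beyond Uniform Hyperbolicity}. Springer, 2005.

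\bibitem{CoKl00} F.~Colonius and W.~Kliemann. {\em The Dynamics of Control}. Birkh\"auser, 2000.

\bibitem{Fr71} J.~Franks. Necessary conditions for stability of diffeomorphisms. {\em Trans. Amer. Math. Soc.}, 158:301--308, 1971.

\bibitem{GhMc23} I.~Ghosh, R.I.~McLachlan, and D.J.W.~Simpson. Robust chaos in orientation-reversing and non-invertible two-dimensional piecewise-linear maps. arXiv:2307.05144, 2023.

\bibitem{GhSi24} I.~Ghosh and D.J.W.~Simpson. Robust chaos in $\R^n$. arXiv:2410.22563, 2024.

\bibitem{GlSi21} P.A.~Glendinning and D.J.W.~Simpson. Chaos in the border-collision normal form: a computer-assisted proof using induced maps and invariant expanding cones. arXiv:2108.05999, 2021.

\bibitem{Ha97} S.~Hayashi. Connecting invariant manifolds and the solution of the $C^1$ stability and $\Omega$-stability conjectures for flows. {\em Ann. of Math.}, 145:81--137, 1997.

\bibitem{Jo48} F.~John. Extremum problems with inequalities as subsidiary conditions. In {\em Studies and Essays Presented to R.~Courant}, pages 187--204. Interscience, 1948.

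\bibitem{Ma82} R.~Ma\~n\'e. An ergodic closing lemma. {\em Ann. of Math.}, 116:503--540, 1982.

\bibitem{Mi80} M.~Misiurewicz. Strange attractors for the Lozi mappings. {\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

\bibitem{NuYo92} H.E.~Nusse and J.A.~Yorke. Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems. {\em Phys. D}, 57:39--57, 1992.

\bibitem{Pu67} C.C.~Pugh. The closing lemma. {\em Amer. J. Math.}, 89:956--1009, 1967.

\bibitem{Se75} J.F.~Selgrade. Isolated invariant sets for flows on vector bundles. {\em Trans. Amer. Math. Soc.}, 203:359--390, 1975.

\bibitem{Si16} D.J.W.~Simpson. Border-collision bifurcations in $\R^N$. {\em SIAM Rev.}, 58:177--226, 2016.

\bibitem{Si20} D.J.W.~Simpson. Detecting invariant expanding cones for generating word sets to identify chaos in piecewise-linear maps. arXiv:2010.08241, 2020.

\bibitem{SiGl24} D.J.W.~Simpson and P.A.~Glendinning. Inclusion of higher-order terms in the border-collision normal form: persistence of chaos and applications to power converters. {\em Phys. D}, 462:134131, 2024. arXiv:2111.12222.

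\end{thebibliography}

\end{document}
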